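# Linear minimum out-degree forces an immersion of a transitive tournament

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every simple digraph with minimum out-degree at least $91k$ contains an immersion of the transitive tournament on $k$ vertices. This settles a conjecture of Girão and Letzter. The best bound previously reported was cubic in $k$.

## 1. Introduction

Digraphs are finite and loopless, and may have parallel arcs. The *multiplicity* of a digraph is the largest number of arcs with the same tail and the same head. A digraph is *simple* if its multiplicity is at most 1. Paths and trails are directed and may have length zero.

An *immersion* of $F$ in $D$ maps the vertices of $F$ to distinct *branch vertices* of $D$, and the arcs of $F$ to pairwise arc-disjoint paths with the corresponding ends. The paths may pass through other branch vertices. We write $TT_k$ for the transitive tournament on $k$ vertices.

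### Previous results

For undirected graphs, minimum degree linear in $k$ forces an immersion of $K_k$ [2]. For Eulerian digraphs, DeVos, McDonald, Mohar and Scheide [3] proved that quadratic minimum out-degree forces an immersion of the complete digraph on $k$ vertices. Girão and Letzter [5] improved this to linear.

For general digraphs, no minimum out-degree forces even the complete digraph on three vertices [3]. It was conjectured in [3] that large minimum out-degree does force $TT_k$, and Lochet [7] proved this. Let $F(k,l)$ be the directed path on $k$ vertices with each arc repeated $l$ times. Lochet showed that multiplicity at most $kl$ and minimum out-degree greater than $2k^3l^2$ force an immersion of $F(k,l)$. Substituting $l=\binom k2$ gives $O(k^7)$ for $TT_k$, and the bound obtainable from his proof is reported as $O(k^3)$ in [5, 6]. I know of no better bound.

Girão and Letzter [5, Conjecture 7.1] conjectured that a linear bound suffices. The problem was posed again by Girão and Hancock [4, Conjecture 4.2] and in Letzter's survey [6, Question 4.5].

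### The new result

**Theorem.** Let $k\ge2$ and $\mu\ge1$ be integers. Every digraph with multiplicity at most $\mu$ and minimum out-degree at least $91\mu k$ contains an immersion of $TT_k$ with each arc repeated $\mu$ times.

The case $\mu=1$ is the Girão–Letzter conjecture. The bound is optimal up to the constant for all $\mu$ and all $k\ge3$: the complete digraph on $k-1$ vertices with multiplicity $\mu$ has out-degree $\mu(k-2)$. Taking $\mu=kl$ also replaces Lochet's bound for $F(k,l)$ by $91k^2l$, which has the optimal order.

### Method

The starting point is the notion of a *pod* of Collins and Heenehan [1]. Their pod is a piece of a graph that nearly meets the degree bound and is attached through a small edge cut. They count the immersion paths that must cross the cut, and replace the rest of the graph by lifted paths between vertices of the pod. They use this to exclude immersions.

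We use directed pods to construct immersions. The cut of our pod carries paths to the branch vertices already chosen. When a tight cut obstructs the next step, we lift paths outside it and pass to a smaller pod with no loss in degree. As a result, in a simple digraph each new branch vertex costs only a constant in out-degree.

We also use ideas from two other sources. Lemma 1 adapts Lovász's proof [8] of Edmonds' branching theorem. The minimal cover in Lemma 2, and the use of shortest paths to control multiplicities in Lemma 4, come from Lochet [7]. The only result we use without proof is the integral max-flow min-cut theorem.

## 2. Cuts and arborescences

Write $e(X,Y)$ for the number of arcs from $X$ to $Y$. For a function $g$ on vertices, write $g(X)=\sum_{v\in X}g(v)$.

We consider digraphs on a vertex set $V$ equipped with a finite set of *exits*. Each exit has a *position* in $V$. Let $r(v)$ be the number of exits at $v$, and let $m=r(V)$. A path *to an exit* is a path to its position.

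Given capacities $b:V\to\mathbb Z_{\ge0}\cup\{\infty\}$, define
$$
\kappa_v(X)=\begin{cases}\min\{b(v),\ r(v)+e(v,V\setminus X)\}&\text{if }v\in X,\\0&\text{if }v\notin X,\end{cases}
\qquad \kappa(X)=\sum_v\kappa_v(X).
$$
We call $\kappa$ the *cut function*. We use three facts.

**(F1)** If $v\in X\subseteq X'$, then $\kappa_v(X')\le\kappa_v(X)$. Each $\kappa_v$ is submodular. For two sets that both contain $v$, this follows from the concavity of $t\mapsto\min\{b(v),t\}$. If only one contains $v$, it follows from the first assertion.

**(F2)** Deleting an exit lowers $\kappa(X)$ by at most 1. Also $\kappa(V)\le m$, with equality exactly when $r\le b$.

**(F3)** Let $p:V\to\mathbb Z_{\ge0}$ satisfy $p(V)=m$ and
$$p(V\setminus X)+e(X,V\setminus X)+r(X)\ge m\quad\text{for all }X\subseteq V.$$
By max-flow min-cut, there are arc-disjoint paths, one to each exit, with exactly $p(v)$ of them starting at each $v$.

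An *in-arborescence* is a tree with all arcs directed towards its root.

**Lemma 1.** Let $\mathcal L$ be a nonempty family of subsets of $V$, closed under taking supersets, with $\kappa\ge m$ on $\mathcal L$. Suppose that
$$v\in X,\quad d^+(v)>0,\quad e(v,V\setminus X)\le 2b(v)\quad\Longrightarrow\quad X\in\mathcal L.\tag{1}$$
Let $\varepsilon$ be an exit at $z$. Then there is an in-arborescence $A$ rooted at $z$ that contains every vertex of positive out-degree, such that deleting $\varepsilon$ and the arcs of $A$ leaves a cut function $\kappa^A$ with $\kappa^A\ge m-1$ on $\mathcal L$.

*Proof.* Take a maximal in-arborescence $A$ rooted at $z$ with $\kappa^A\ge m-1$ on $\mathcal L$. One exists by (F2). Let $Z=V(A)$, and suppose that some vertex of positive out-degree lies outside $Z$.

For $v\notin Z$, put $\alpha_v(X)=r(v)+e(v,V\setminus X)$. This is unaffected by the deletions. Call $X\in\mathcal L$ *tight* if $\kappa^A(X)=m-1$. A *witness* for $X$ is a vertex $v\in X\setminus Z$ of positive out-degree with $\alpha_v(X)\le b(v)$. By (F2), $V$ is tight and has a witness. Let $W$ be a minimal tight set with a witness, and let $v$ be such a witness.

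We claim that some witness $u$ for $W$ has an arc $uu'$ with $u'\in W\cap Z$. If $v$ has no such arc, then $W\setminus Z\in\mathcal L$ by (1). Hence
$$\kappa^A(W\setminus Z)=\kappa(W\setminus Z)\ge m>\kappa^A(W).$$
So some $u\in W\setminus Z$ has $\kappa_u(W\setminus Z)>\kappa_u(W)$. This $u$ has an arc to $W\cap Z$ and satisfies $\alpha_u(W)<b(u)$, proving the claim.

The arc $uu'$ cannot be added to $A$. So there is a tight set $W'$ with $u\in W'$, $u'\notin W'$ and $\alpha_u(W')\le b(u)$. By (1), $W\cap W'\in\mathcal L$. Submodularity shows that $W\cap W'$ is tight, and that the submodular inequality for $W,W'$ is an equality in every term.

Now $\alpha_u$ is modular, and $\kappa_u=\alpha_u$ on $W$, $W'$ and $W\cup W'$. Therefore $\kappa_u=\alpha_u$ on $W\cap W'$. Thus $u$ is a witness for $W\cap W'\subsetneq W$, a contradiction. ∎

**Lemma 2.** Let $Q$ be the union of $2\ell$ arc-disjoint spanning in-arborescences on a nonempty set $O$, with arbitrary roots. Then there is $x\in O$ such that at least $\ell$ arcs of $Q$ leave each nonempty subset of $O\setminus\{x\}$.

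*Proof.* Otherwise $O$ is covered by proper subsets, each entered by fewer than $\ell$ arcs. Take a minimal such cover $C_1,\dots,C_t$, so $t\ge2$. The sets $S_i=C_i\setminus\bigcup_{j\ne i}C_j$ are nonempty and disjoint.

Every arc leaving $S_i$ enters some $C_j$, so in total fewer than $t\ell$ arcs leave the sets $S_i$. But each arborescence leaves all but at most one of these sets. This gives at least $2\ell(t-1)\ge t\ell$ such arcs, a contradiction. ∎

## 3. Pods

Fix $k\ge2$ and $\mu\ge1$, and put $h=\mu k$. A vertex set is *large* if it has at least $4k$ elements.

A **$d$-pod** consists of a digraph $G$ of multiplicity at most $10\mu$ on a large vertex set $V$, a set of exits, a function $q:V\to\mathbb Z_{\ge0}$, and a partition of $V$ into a set $O$ of *ordinary vertices* and a set of *sinks*. We require:

- **(P1)** Every ordinary $v$ has $d^+(v)+r(v)+q(v)\ge d$.
- **(P2)** Every sink $v$ has $d^+(v)=0$ and $r(v)+q(v)\ge4h$.
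- **(P3)** The *weight* $\omega=m+q(V)$ is less than $16kh$.

The function $q$ records losses in degree that are not accounted for by exits. By (P2) and (P3) there are fewer than $4k$ sinks, so every large set contains an ordinary vertex. The multiplicity bound gives
$$d^+(v)\ge60h,\quad e(v,V\setminus X)\le20h\quad\Longrightarrow\quad X\text{ is large}.\tag{2}$$

A pod is *$b$-linked* if, with capacities $b$, every large set $X$ has $\kappa(X)\ge m$. It is *linked* if this holds with $b\equiv10h$. By (F2), this cut condition survives the deletion of exits, since $m$ decreases too.

A pod $\mathcal P'$ is a **reduction** of a pod $\mathcal P$ if the following hold.

- Its vertices are vertices of $\mathcal P$, and $q$ has not decreased at any of them.
- Its exits are exits of $\mathcal P$, possibly at new positions.
- There are pairwise arc-disjoint *representing trails* in $\mathcal P$: one from $u$ to $v$ for each arc $uv$ of $\mathcal P'$, and one from the new position to the old position of each exit of $\mathcal P'$.

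A reduction of a reduction is a reduction, by substituting trails.

## 4. Finding a new branch vertex

**Lemma 3.** Let $\mathcal P$ be a linked $d$-pod of weight $\omega$, where $d\ge81h$ and $\omega+6h<16kh$. Then $\mathcal P$ has a reduction that retains all its exits and has an ordinary vertex $x$ with the following property. Adding $2h$ new exits at $x$ gives a linked $d$-pod of weight at most $\omega+6h$, in which $q(v)<8h$ for every ordinary $v$.

*Proof.* A *candidate* is a $d$-pod, together with capacities $b$ for which it is $b$-linked, such that:

- its exits are those of $\mathcal P$ and at most $4h$ *dummy* exits, with all dummies at ordinary vertices;
- ignoring the dummies, it satisfies the conditions for a reduction of $\mathcal P$, with $q$ unchanged on its vertices;
- $b=10h$ on sinks, and $\max\{0,8h-q(v)\}\le b(v)\le10h$ for ordinary $v$.

The pod $\mathcal P$ itself is a candidate. The conditions on exits and on $q$ bound the weight by $\omega+4h$, so (P3) is automatic below.

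Choose a candidate with $|O|$ minimum. Subject to this, minimise $b(O)$ minus the number of dummies. All notation now refers to this candidate. Call a large set $W$ *tight* if $\kappa(W)=m$, and put
$$I(W)=\{v\in W\cap O:\ r(v)+e(v,V\setminus W)<b(v)\}.$$

**Claim.** Every tight $W$ has $I(W)=O$.

Suppose that $I=I(W)\ne O$. Put $p(v)=\kappa_v(W)$, so $p(V)=m$. For every $X\subseteq V$, (F1) gives
$$m\le\kappa(X\cup W)\le p(V\setminus X)+r(X)+e(X,V\setminus(X\cup W)).$$
Apply (F3) after deleting all arcs with heads in $W$. We obtain arc-disjoint paths to the exits, with $p(v)$ starting at each $v\in W$.

Form a new pod on $W$. Its ordinary vertices are $I$, and its arcs are the arcs from $I$ to $W$. Move each exit to the start of its path. Keep $b$ on $I$, and set $b=10h$ on $W\setminus I$.

For $v\in I$, the sum $d^+(v)+r(v)$ is unchanged. An old sink keeps exactly its own exits. A new sink $v$ receives as many exits as its old capacity, so it has $r(v)+q(v)\ge8h$. In all three cases, $\kappa_v(X)$ is unchanged for $X\subseteq W$.

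Finally, delete the dummies that are now at sinks. There are at most $4h$ of them, so (P2) still holds. We have a candidate with fewer ordinary vertices. This contradiction proves the claim.

Since $V$ is tight, the claim gives $r(v)<b(v)$ for every $v\in O$. It also shows that lowering $b(v)$ by 1 changes $\kappa$ on no tight set, and that adding an exit at $v$ raises $\kappa$ on every tight set. Both operations therefore preserve the cut condition. By our choice of candidate, there are exactly $4h$ dummies, and
$$r(v)<b(v)=8h-q(v)\qquad(v\in O).\tag{3}$$
In particular, ordinary vertices have out-degree at least $73h$.

Apply Lemma 1 to the dummies one at a time, with $\mathcal L$ the family of large sets. After each application, delete the dummy and the arcs of its arborescence. Ordinary out-degrees stay at least $69h$, so (2) gives (1) each time.

The resulting $4h$ arborescences are arc-disjoint. Each has vertex set $O$, because its root is ordinary and sinks have no out-arcs. Let $Q$ be their union. The cut function $\kappa^-$ after all these deletions is at least $m-4h$ on large sets. Choose $x\in O$ by Lemma 2 with $\ell=2h$.

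Now restore the arcs of $Q$. For each deleted dummy, increase $q$ by 1 at its position. Then (P1) holds, and (3) gives $q<8h$ on $O$. Add $2h$ exits at $x$. There are now $m-2h$ exits, and the weight is at most $\omega+6h$.

Since $b\le8h$ on $O$, the new cut function with capacities $10h$ is at least
$$\kappa^-(X)+\sum_{v\in X\cap O}\min\{2h,\ 2h\cdot\mathbf 1_{v=x}+e_Q(v,O\setminus X)\}.$$
If $X$ is large, then $X\cap O\neq\emptyset$, so the sum is at least $2h$ by the choice of $x$. The total is at least $m-2h$, as required. ∎

## 5. Routing to earlier branch vertices

The next lemma routes up to $h=\mu k$ paths while lowering the degree parameter by only $10\mu$.

**Lemma 4.** Let $\mathcal P$ be a linked $d$-pod of weight $\omega$, with $d\ge81h$. Let $0\le j\le h$, and suppose that $\omega+j<16kh$ and that $q(v)+j\le9h$ for all $v\in O$. Let $a_1,\dots,a_j$ be ordinary vertices, not necessarily distinct, called *sources*. Let $E_1,\dots,E_j$ be disjoint sets of at least $k$ exits each.

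Then there are exits $\varepsilon_i\in E_i$ and a reduction $\mathcal P'$ of $\mathcal P$ such that:

1. $\mathcal P'$ is a linked $(d-10\mu)$-pod of weight at most $\omega+j$, and its exits are exactly those other than $\varepsilon_1,\dots,\varepsilon_j$;
2. there are $j$ trails in $\mathcal P$ joining the sources, in some order, to $\varepsilon_1,\dots,\varepsilon_j$, which are arc-disjoint from each other and from the trails representing $\mathcal P'$.

*Proof.* We use induction on $|V|+|O|$. The case $j=0$ is trivial. Let $\tau(v)$ be the number of sources at $v$. Since $r\le10h$, every ordinary vertex has out-degree at least $62h$.

### Step 1. A tentative routing

We first find arc-disjoint paths $P_1,\dots,P_j$ that start at the sources in some order, with $P_i$ ending at an exit in $E_i$, such that
$$\text{each vertex is the head of at most }10\mu\text{ arcs of these paths.}\tag{4}$$

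Build a flow network with nodes $v^-,v^+$ for $v\in V$ and a node for each $E_i$. Give $v^+$ supply $\tau(v)$, and give each $E_i$ demand 1. The network has the following arcs:

- $v^-v^+$, of capacity $10\mu$, for each $v\in V$;
- $u^+v^-$, of capacity 1, for each arc $uv$ of $G$;
- an arc of infinite capacity from $v^+$ to $E_i$ whenever $E_i$ has an exit at $v$.

Suppose there is a cut of capacity less than $j$. Let $X$ be the set of $v$ with $v^+$ on its source side. Let $Y$ be the set of $v\notin X$ with $v^-$ on its source side. Let $t$ be the number of sets $E_i$ with no exit in $X$. The other $j-t$ sets each contribute 1 to the cut, so
$$\tau(V\setminus X)+10\mu|Y|+e(X,V\setminus(X\cup Y))<t\le j.$$
Thus $X$ contains a source, and fewer than $h$ out-arcs of that source leave $X$. By (2), $X$ is large. But then
$$m\le\kappa(X\cup Y)\le10h|Y|+e(X,V\setminus(X\cup Y))+r(X)<kt+(m-kt),$$
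a contradiction. An integral flow of value $j$ gives the paths.

Choose the paths with minimum total length. Then:

> **(S)** If $u$ precedes $v$ on some $P_i$ and they are not consecutive, then every arc of $G$ from $u$ to $v$ lies on one of the paths.

Indeed, an unused arc would shorten $P_i$ and preserve (4). Let $\varepsilon_i\in E_i$ be the exit reached by $P_i$, and let $z_i$ be its position.

### Step 2. Deleting the paths from their ends

Let $Q_i$ be a final segment of $P_i$, containing at least $z_i$. Let $n(v)\le h$ be the number of segments containing $v$. Delete the arcs of all the $Q_i$ and all the exits $\varepsilon_i$. Denote the resulting digraph and counts by $G',e',r'$. Let $\kappa'$ be its cut function with capacities $10h-n(v)$, and put
$$f(X)=\kappa'(X)+|\{i:V(Q_i)\cap X\ne\emptyset\}|.$$
If all segments are trivial, then $f=\kappa$. Choose segments of maximum total length such that $f\ge m$ on all large sets.

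Suppose first that $Q_i=P_i$ for all $i$. Then $\kappa'\ge m-j$ on large sets. At each $v$, the sum $d^+(v)+r(v)$ has fallen by $n(v)\le10\mu+\tau(v)$. So $G'$, with the remaining exits and the function $q+\tau+r-r'$, is a linked $(d-10\mu)$-pod of weight $\omega+j$. The lemma follows in this case.

Otherwise, extending some $Q_i$ by its preceding arc $uv$ violates the condition for a large set $W_0$. This extension can lower only the term $\kappa'_u$, and by at most 1. Hence $f(W_0)=m$ and $u\in W_0$. Define
$$I(W)=\{y\in W\cap O:\ r'(y)+e'(y,V\setminus W)<10h-n(y)\}.$$
Note that $W\subseteq W'$ implies $I(W)\subseteq I(W')$. Since $\kappa'_u(W_0)$ does fall, either $v\notin W_0$ or $u\notin I(W_0)$. As $u$ is ordinary,
$$|W_0|+|I(W_0)|<|V|+|O|.\tag{5}$$

### Step 3. Choosing a smaller vertex set

For a tuple $T$ of sets $T_i\subseteq V(Q_i)$, define the submodular function
$$f_T(X)=\kappa'(X)+|\{i:T_i\cap X\ne\emptyset\}|.$$
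Consider pairs $(W,T)$, with $W\subseteq W_0$ large, such that:

- **(a)** $f_T(W)=m$, and $f_T(X)\ge m$ whenever $X\cap W$ is large;
- **(b)** each $T_i$ contains $z_i$ and $V(Q_i)\cap I(W)$.

One such pair is $W=W_0$, $T_i=V(Q_i)$. Choose a pair minimising $|W|+\sum_i|T_i|$. Order each $T_i$ along $Q_i$. We claim:

> **(L)** Every vertex of $T_i\cap W$ other than the last belongs to $I(W)$.

Suppose that $y$ is a counterexample. Removing $y$ from $T_i$ preserves (b) and the value $f_T(W)$. By minimality, there must be a set $X$ with $X\cap W$ large, $f_T(X)=m$ and $T_i\cap X=\{y\}$.

By (a) and submodularity, $f_T(X\cap W)=m$. So $(X\cap W,T)$ satisfies (a) and (b). But $X\cap W$ omits the last vertex of $T_i\cap W$, contradicting minimality. This proves (L).

Put
$$I=I(W),\qquad Y=W\setminus I,\qquad J=\{i:T_i\cap W\ne\emptyset\},\qquad p(v)=\kappa'_v(W).$$
Then $p(W)=m-|J|$. For $i\in J$, let $s_i$ be the last vertex of $T_i\cap W$. For $i\notin J$, the segment $Q_i$ avoids $I$, by (b).

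### Step 4. The inner pod

Define a digraph $G^*$ on $W$, with ordinary vertices $I$ and sinks $Y$. Its arcs are:

- the arcs of $G'$ from $I$ to $W$;
- for each $i\in J$, an arc from each vertex of $T_i\cap W$ to the next, represented by the corresponding subpath of $Q_i$.

By (L), all these arcs have tails in $I$. Give each $v\in W$
$$r^*(v)=p(v)+|\{i\in J:s_i=v\}|$$
*provisional exits*. There are $m$ of these in total. Keep $q$ unchanged on $W$. We check that this is a linked $d$-pod. Its weight is at most $\omega$.

*Multiplicity.* Suppose that some arc from $u$ to $v$ represents a path of length at least 2. By (S), all arcs of $G$ from $u$ to $v$ lie on the paths $P_i$. So the representing paths of the arcs from $u$ to $v$ in $G^*$ end in distinct arcs of the $P_i$, all with head $v$. By (4) there are at most $10\mu$ of them. In the remaining case, all arcs from $u$ to $v$ in $G^*$ are arcs of $G$.

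*Degrees.* If $v\in I$, then by (b) each of the $n(v)$ segments through $v$ supplies an out-arc or an exit at $v$. Hence $d^+_{G^*}(v)+r^*(v)=d^+_G(v)+r(v)$.

If $v\in Y\cap O$, then $r^*(v)\ge p(v)=10h-n(v)\ge9h$.

If $v\in Y$ was already a sink, then $p(v)=r'(v)=r(v)-n(v)$. Every segment through $v$ ends there and has $s_i=v$, so $r^*(v)=r(v)$. Thus (P1) and (P2) hold.

*Linkedness.* Let $\kappa^*$ be the cut function of $G^*$ with capacities $10h$, and let $X\subseteq W$ be large. For $v\in X$, let $\lambda(v)\le n(v)$ count the indices $i$ for which $v$ is the last vertex of $T_i\cap X$. Each such index supplies an exit at $v$ or an arc of $G^*$ from $v$ to $W\setminus X$.

Apart from these, $v$ has $p(v)$ exits and, if $v\in I$, its $G'$-arcs to $W\setminus X$. For $v\in I$, these number $r'(v)+e'(v,V\setminus X)$. For $v\in Y$, we have $p(v)=\kappa'_v(X)$. Since also $\kappa'_v(X)+\lambda(v)\le10h$, we get
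$$\kappa^*_v(X)\ge\kappa'_v(X)+\lambda(v).$$
Summing gives $\kappa^*(X)\ge f_T(X)\ge m$.

### Step 5. The outer digraph

We still have to connect the provisional exits to actual exits, and to deal with the sources outside $I$. Form a digraph $H$ from $G$ as follows.

1. Delete the arcs of $Q_i$ and the exit $\varepsilon_i$ for each $i\in J$.
2. Delete all remaining arcs from $I$ to $W$.
3. Identify $I$ to a single vertex $w$, which inherits the remaining exits in $I$.
4. Add $p(y)$ *artificial arcs* from $w$ to each $y\in Y$.

This digraph has $m_H=m-|J|$ exits. Give $w$ capacity $\infty$ and all other vertices capacity $10h$, and write $\kappa^H$ for the cut function. Let $\mathcal L$ consist of the subsets of $V(H)$ that are large or contain $w$. We claim that
$$\kappa^H(X)\ge m_H\qquad(X\in\mathcal L).\tag{6}$$

Put $\widetilde X=X$ if $w\notin X$, and $\widetilde X=(X\setminus\{w\})\cup W$ otherwise. For $v\in X\setminus\{w\}$, let $\nu(v)\le n(v)$ count the indices $i\notin J$ for which $v$ is the last vertex of $Q_i$ in $X$. Each such index supplies an exit at $v$, or an arc of $H$ from $v$ leaving $X$, that is absent from $G'$. Therefore
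$$\kappa^H_v(X)\ge\kappa'_v(\widetilde X)+\nu(v).\tag{7}$$

If $w\notin X$, summing (7) gives $\kappa^H(X)\ge f(X)-|J|\ge m_H$.

If $w\in X$, then by (F1)
$$\kappa^H_w(X)=r'(I)+e'(I,V\setminus\widetilde X)+p(Y\setminus X)\ \ge\sum_{v\in I\cup(Y\setminus X)}\kappa'_v(\widetilde X).$$
Every $i\notin J$ with $T_i\cap\widetilde X\ne\emptyset$ is counted by some $\nu(v)$, because $T_i$ avoids $W$. Together with (7) and (a), this gives $\kappa^H(X)\ge f_T(\widetilde X)-|J|\ge m_H$. This proves (6).

### Step 6. Moving the sources and applying induction

Suppose that $t$ sources, counted with multiplicity, lie outside $I$. Assign them distinct sets $E_i$. From each assigned set choose an exit that is present in $H$. This is possible because $|E_i|\ge k\ge2$.

For these sources in turn, apply Lemma 1 to the chosen exit in the current outer digraph. Delete that exit, and delete only the arcs of the arborescence path from the source to it.

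Condition (1) holds at $w$ by the definition of $\mathcal L$. Every other vertex of positive out-degree is ordinary in $\mathcal P$, and it retains out-degree at least $62h-h-h=60h$. So (2) gives (1) for sets avoiding $w$. Sets containing $w$ are in $\mathcal L$ anyway.

We obtain arc-disjoint paths $R_1,\dots,R_t$, and the remaining cut function is at least $m_H-t$ on $\mathcal L$. By (F3), there are further arc-disjoint paths from $w$ to all the remaining exits.

Suppose that $\beta$ of the paths $R_i$ avoid $w$. These are paths in $G$, and we keep them as the final routes for their sources. Split each of the other $R_i$ at $w$. Its first part is a path in $G$ that takes its source to a vertex of $I$. Its second part joins $w$ to an exit.

We now have arc-disjoint paths from $w$ to all but $\beta$ exits of $H$. Interpret them in $G$, dropping the first arc of a path if it is artificial. They start in $W$, and by the construction of $H$ at most $p(v)$ start at any $v$. For each $i\in J$, add the subpath of $Q_i$ from $s_i$ to $\varepsilon_i$. This gives paths from $W$ to $m-\beta$ distinct exits, with at most $r^*(v)$ starting at each $v$.

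Move these exits to the starts of their paths, where they replace provisional exits. Delete the other $\beta$ provisional exits, increasing $q$ by 1 at the position of each. The result is a linked $d$-pod $\mathcal P^*$ of weight at most $\omega$.

The non-artificial arcs of $H$ include no arc of $Q_i$ for $i\in J$, and no arc from $I$ to $W$. Hence $\mathcal P^*$ is a reduction of $\mathcal P$. Its representing paths are arc-disjoint from the $\beta$ final routes and from the paths taking sources to $I$.

There remain $j-\beta$ sources, all now in $I$, and $j-\beta$ unserved sets $E_i$. These sets have lost no exits. Since $q$ rose by at most $\beta$, its new values satisfy $q(v)+(j-\beta)\le9h$ on $I$. By (5), the induction hypothesis applies to $\mathcal P^*$. Substituting the representing paths into its conclusion, and prefixing the paths that took sources to $I$, proves the lemma. ∎

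## 6. Proof of the theorem

Let $D$ have multiplicity at most $\mu$ and minimum out-degree at least $91h$. For $t=0,1,\dots,k$, we construct distinct vertices $x_1,\dots,x_t$ of $D$ and a pod $\mathcal P_t$ on a subset of $V(D)$ with the following properties.

1. $\mathcal P_t$ is a linked $(91h-10\mu t)$-pod of weight at most $15ht$.
2. Each $x_i$ that belongs to $\mathcal P_t$ has $q(x_i)\ge8h$.
3. The exits are partitioned into sets $E_{i,a}$, for $1\le i\le t$ and $1\le a\le\mu$, with $|E_{i,a}|=2k-(t-i)$.
4. $D$ contains the following pairwise arc-disjoint trails:
   - one from $u$ to $v$ for each arc $uv$ of $\mathcal P_t$;
   - one from the position of each exit in $E_{i,a}$ to $x_i$;
   - $\mu$ from $x_{i'}$ to $x_i$ for each pair $i<i'\le t$.

For $\mathcal P_0$ take $D$, with all vertices ordinary, no exits and $q=0$.

Suppose that $t<k$ and that $\mathcal P_t$ has been constructed. Its degree parameter is at least $81h$, and its weight is at most $15h(k-1)$. Apply Lemma 3, and let $x_{t+1}$ be the vertex it provides. Since $q(x_{t+1})<8h$ and reductions never lower $q$, this vertex differs from $x_1,\dots,x_t$. Split the $2h$ new exits into $\mu$ sets $E_{t+1,a}$ of size $2k$. Give each new exit the trivial trail at $x_{t+1}$.

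Next apply Lemma 4, with $\mu t\le h$ sources at $x_{t+1}$ and the sets $E_{i,a}$ for $i\le t$. Its hypotheses hold: these sets have size at least $k$, we have $q<8h$ on ordinary vertices, and the weight is at most $15ht+6h$.

The lemma routes $x_{t+1}$ to one exit of each of these sets. Following the trails of those exits gives $\mu$ trails from $x_{t+1}$ to each earlier $x_i$. All trails required in property 4 remain arc-disjoint.

Finally, if $x_{t+1}$ belongs to the resulting pod, increase $q(x_{t+1})$ by $8h$. In this round the weight has grown by at most $6h+h+8h=15h$, and the degree parameter has fallen by $10\mu$. This gives $\mathcal P_{t+1}$.

At $t=k$ we have $k$ distinct vertices and $\mu$ trails from $x_{i'}$ to $x_i$ for each $i<i'$, all pairwise arc-disjoint. Each trail contains a path with the same ends. These paths form the required immersion. ∎
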